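\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\Pic{\mathrm{Pic}}
\def\Ker{\mathrm{Ker}}

\title{Excess syzygies of paracanonical curves of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In even genus $g$ the Prym--Green Conjecture asserts that one Betti number $b(g,\ell)$ of a general level $\ell$ paracanonical curve vanishes. It fails in level $2$ for $g=8$ and $g=16$. We constrain the possible failures in every even genus and every level. We prove the bound $b(g,\ell)\leq\binom{g-4}{g/2}$, which the genus $8$ exception attains, and we show that $b(g,\ell)$ is divisible by $\gcd(\ell,g-1)$. If one level has fewer than $g-1$ excess syzygies, then the conjecture holds in all levels above an explicit bound; this applies to every even $g\leq 30$. For $g\leq 10$ we determine $b(g,\ell)$ for all $\ell$, without a computer. The conjecture in general even genus is not settled here.
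\end{abstract}

\section{Introduction}

We work over $\CC$. Let $C$ be a smooth curve of genus $g$, let $\eta\in\Pic^0(C)$ be non-trivial, and put $L:=K_C\otimes\eta$ and $b_{p,q}:=\dim K_{p,q}(C,L)$. Pairs $[C,\eta]$ with $\eta$ of order exactly $\ell\geq 2$ form an irreducible moduli space $\cR_{g,\ell}$. The Prym--Green Conjecture of \cite{FL}, \cite{CEFS} says that the resolution of the general such paracanonical curve is natural, that is, $b_{p+1,1}\cdot b_{p,2}=0$ for all $p$. Farkas and Kemeny proved it in odd genus \cite{FK1}, \cite{FK2}, \cite{FK3}.

From now on $g=2k\geq 6$. Then $b_{k-2,1}=b_{k-3,2}$, and the conjecture is equivalent to the vanishing of this number. We denote its generic value on $\cR_{g,\ell}$ by $b(g,\ell)$, and its generic value on the universal Jacobian by $b(g,\infty)$. Semicontinuity gives $b(g,\infty)\leq b(g,\ell)$.

Colombo, Farkas, Verra and Voisin \cite{CFVV} proved that $b(8,2)\neq 0$, and Truong \cite{T} recently showed that $b(16,2)=1$. The known vanishing results come from computer calculations. Those of \cite{CEFS} treat small levels and $g\leq 18$, apart from these two exceptions. Payne and Willwacher \cite{PW} treat level $2$ for $20\leq g\leq 30$. Our first result bounds the failure from above in all genera and levels.

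\begin{theo}\label{thbound}
Let $g=2k\geq 6$ and $\ell\geq 2$. A general $[C,\eta]\in\cR_{g,\ell}$ satisfies $b_{p,2}=0$ for $p\leq k-4$ and $b_{p,1}=0$ for $p\geq k-1$. On the remaining diagonal of the Betti table one has
$$b(g,\ell)\leq\binom{g-4}{k}.$$
\end{theo}

The two vanishing statements were obtained in \cite{FK2} when $\ell$ is large with respect to $g$. For $g=8$ the bound equals $1$, so the syzygy of \cite{CFVV} is as much as can occur in any level.

In both known exceptions the excess is a single syzygy. Our second result shows that this is impossible for general $\eta$, and also whenever $\ell$ and $g-1$ have a common factor. Moreover, a small failure in one level forces the conjecture to hold in all high levels.

\begin{theo}\label{thdiv}
Let $g=2k\geq 6$.
\begin{itemize}
\item[\rm (i)] The number $b(g,\ell)$ is divisible by $\gcd(\ell,g-1)$, and $b(g,\infty)$ is divisible by $g-1$.
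\item[\rm (ii)] If $b(g,\ell_0)<g-1$ for one level $\ell_0$, then $b(g,\infty)=0$, and $b(g,\ell)=0$ for every $\ell$ with $\ell^2\geq 4g\binom{g-4}{k-1}$.
\end{itemize}
\end{theo}

By \cite{CEFS}, \cite{T}, \cite{PW} and Theorem \ref{thbound}, we have $b(g,2)\leq 1$ for all even $g$ with $6\leq g\leq 30$. Hence:

\begin{coro}\label{cor30}
For every even $g$ with $6\leq g\leq 30$, the Prym--Green Conjecture holds in all levels $\ell$ with $\ell^2\geq 4g\binom{g-4}{g/2-1}$.
\end{coro}

In low genus we obtain the complete answer.

\begin{theo}\label{thlow}
Let $g\in\{6,8,10\}$ and $\ell\geq 2$. Then $b(g,\ell)=0$, with the single exception $b(8,2)=1$.
\end{theo}

For $g=8$, the vanishing in levels $\ell\geq 3$ is stated in \cite{CFVV} with reference to the computations of \cite{CEFS}. Our proof is uniform in $\ell$ and can be checked by hand. The inequality $b(8,2)\geq 1$ is taken from \cite{CFVV}.

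The statement one would like to have is that $b(g,\ell)=0$ unless $\ell=2$ and $g$ is a power of $2$. We do not prove it. For large $g$, the bound of Theorem \ref{thbound} is exponential, and whether $b(g,\infty)$ vanishes remains open.

\vskip 4pt

Section \ref{secsyz} describes a degeneration that is available in every level: a rational curve together with secant lines. We write its syzygies as symmetric functions, following the approach through symmetric products initiated by Voisin \cite{V}.

Theorem \ref{thbound} is proved in Section \ref{secbound}. The syzygies of the degenerate curve are controlled by a Koszul module in the sense of \cite{AFPRW}, in the degree just below the range of the vanishing theorem of that paper. We let three of the secants form a triangle and adapt the Bott theorem argument of \cite{AFPRW}.

Theorem \ref{thdiv} is proved in Section \ref{secdiv}, using \'etale cyclic covers and a divisor class calculation. The factor $g-1$ is the one that obstructs the existence of a Poincar\'e bundle in the work of Mestrano and Ramanan \cite{MR}.

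Theorem \ref{thlow} is proved in Section \ref{seclow}, on curves with an automorphism of order $g-1$. Nodal curves with a cyclic symmetry of order $g/2$ were used in \cite{PW} to split the Koszul matrix into blocks.

\section{Syzygies of paracanonical curves of even genus}\label{secsyz}

\subsection{Duality}

For a nodal curve $X$ and a line bundle $L$ on it, with $V:=H^0(X,L)$, set
$$Z_p(X,L):=\Ker\Bigl\{\bigwedge^pV\otimes H^0(\omega_X)\longrightarrow\bigwedge^{p-1}V\otimes H^0(\omega_X\otimes L)\Bigr\}.$$

\begin{lemm}\label{ledual}
Let $L$ be a globally generated paracanonical bundle on a smooth curve $C$, and let $p\leq g-2$. The complex $\mathbb{K}_p$ with terms $\bigwedge^{p-j}V\otimes H^0(K_C\otimes L^{\otimes j})$, for $j\geq 0$, has cohomology only in degrees $0$ and $1$. One has $\dim Z_p(C,L)=b_{g-3-p,2}$, and
$$b_{g-3-p,2}-b_{g-2-p,1}=\chi_p:=g\binom{g-3}{p}-(g-3)\binom{g-3}{p-1}+\binom{g-3}{p-2}.$$
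\end{lemm}

\begin{proof}
Since $H^0(K_C\otimes L^{\vee})=0$, Green's duality theorem \cite[(2.c.6)]{G} identifies $H^j(\mathbb{K}_p)$ with the dual of $K_{g-3-p+j,\,2-j}(C,L)$. This vanishes for $j\geq 2$. Put $h_j:=h^0(K_C\otimes L^{\otimes j})$, so that $h_0=g$ and $h_j=(2j+1)(g-1)$ for $j\geq 1$. The Euler characteristic of $\mathbb{K}_p$ is the coefficient of $t^p$ in
$$(1+t)^{g-1}\sum_j h_j(-t)^j=(1+t)^{g-3}\bigl(g-(g-3)t+t^2\bigr).\qedhere$$
\end{proof}

Note that $\chi_k=0$, and that $b(g,\ell)$ is the generic dimension of $Z_k(C,L)$.

\subsection{Curves with secant lines}

Let $R$ be either $\PP^1$, or $\PP^1$ with $0$ and $\infty$ identified. Put $r:=g-p_a(R)$ and choose $2r$ distinct smooth points $x_j,y_j\in R$. Let $X$ be the nodal curve of genus $g$ obtained by attaching a smooth rational curve $E_j$ at $x_j$ and $y_j$, for $j=1,\ldots,r$.

The following is a special case of the theory of limit roots, see \cite{CCC} and \cite{CEFS}. We include the argument.

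\begin{lemm}\label{lelimit}
Let $L_R$ be a line bundle on $R$ with
$$L_R^{\otimes\ell}\cong\omega_R^{\otimes\ell}\Bigl(\sum_j\bigl(x_j+(\ell-1)y_j\bigr)\Bigr).$$
Then $L_R$ extends to a line bundle $L$ on $X$, of degree $1$ on each $E_j$, with $H^0(X,L)=H^0(R,L_R)$ and with the following property. For general $[C,\eta]\in\cR_{g,\ell}$, the bundle $K_C\otimes\eta$ is globally generated, and
$$\dim Z_p(C,K_C\otimes\eta)\leq\dim Z_p(X,L)\quad\text{for all } p.$$
\end{lemm}

\begin{proof}
Smooth $X$ over a disc with parameter $t$, with local equation $uv=t^{\ell-1}$ at the nodes $y_j$ and $uv=t$ at all other nodes. On the total space, $cE_j$ is Cartier exactly when $\ell-1$ divides $c$. The divisor $D:=(\ell-1)\sum_jE_j$ has degree $-\ell$ on each $E_j$, and it cuts $\sum_j((\ell-1)x_j+y_j)$ on $R$.

Hence $L_R\otimes\omega_{X|R}^{\vee}$ is an $\ell$-th root of $\OO_R(-D)$. The kernel of $\Pic^0(X)\to\Pic^0(R)$ is a torus, so this root extends to an $\ell$-th root of $\OO_X(-D)$. Multiplication by $\ell$ is \'etale on the relative Picard space. After shrinking the disc we thus obtain an $\ell$-th root $\eta$ of $\OO(-D)$ on the total space.

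On the smooth fibres $\eta$ is $\ell$-torsion. Suppose $\eta^{\otimes e}$ is trivial on them. Then it is the bundle of a Cartier divisor supported on $\bigcup_jE_j$, and its degree $e$ on $E_1$ is a multiple of $\ell$. So $\eta$ has order exactly $\ell$.

Put $L:=\omega_X\otimes\eta_{|X}$. The bundle $L_{|E_j}(-x_j-y_j)=\OO_{\PP^1}(-1)$ has no cohomology, so $H^0(X,L)=H^0(R,L_R)$. This space has dimension $g-1$. It generates $L$, because $L_R$ is very ample. The dimensions $h^0(\omega)$ and $h^0(\omega\otimes L)$ are also constant in the family. We conclude by semicontinuity and the irreducibility of $\cR_{g,\ell}$.
\end{proof}

\subsection{Syzygies as relations among logarithmic forms}\label{subsecforms}

Let $U$ be the dual of the space of polynomials $P(w)$ of degree at most $p$. It has the basis $e_0,\ldots,e_p$ given by the coefficients of $P$. Evaluation at $x\in\CC$ is the element $h_x:=\sum_ax^ae_a\in U$. We identify $u\wedge v\in\bigwedge^2U$ with the differential form $u\,dv-v\,du$ on $U^{\vee}$.

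Take $x_j,y_j\in\CC$ and put $N:=\deg L_R$. Then $V$ is contained in $\CC[z]_{\leq N}$. An element of $\bigwedge^p\CC[z]_{\leq N}$ is an alternating polynomial, so it can be written uniquely as
\begin{equation}\label{eqalt}
\gamma(z_1,\ldots,z_p)=\prod_{i<i'}(z_i-z_{i'})\cdot F(P),\qquad P(w)=\prod_i(w-z_i),\quad F\in S^{N+1-p}U.
\end{equation}
The contraction $\gamma(x,z_2,\ldots,z_p)$ vanishes identically if and only if $h_x$ divides $F$.

A basis of $H^0(\omega_X)$ consists of the forms $\varpi_j$, for $j=1,\ldots,r$, together with $\varpi_0=dz/z$ if $R$ is nodal. Here $\varpi_j$ equals $d\log\frac{z-y_j}{z-x_j}$ on $R$, is non-zero on $E_j$, and vanishes on the other lines.

Let $\sum_j\gamma_j\otimes\varpi_j\in Z_p(X,L)$, and let $F_j$ correspond to $\gamma_j$ under (\ref{eqalt}). We restrict the defining equation of $Z_p$ to the components of $X$.

On $E_j$ it shows that the contractions of $\gamma_j$ at $x_j$ and $y_j$ vanish. Thus $F_j=h_{x_j}h_{y_j}G_j$ for $j\geq 1$, with $G_j\in S^{N-1-p}U$.

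On $R$ it gives $\sum_jF_j(P)\varpi_j(z_i)=0$ for each $i$. We add these equations, using $\sum_i\varpi_j(z_i)=d\log(h_{y_j}/h_{x_j})$ and $\sum_i\varpi_0(z_i)=d\log(e_0/e_p)$. The result is
\begin{equation}\label{eqrel}
\sum_{j=1}^rG_j\cdot h_{x_j}\wedge h_{y_j}+F_0\,d\log(e_0/e_p)=0,
\end{equation}
where the last term is present only if $R$ is nodal. This holds on the space of monic polynomials, hence on $U^{\vee}$ by homogeneity. The syzygy is determined by the $G_j$.

\section{The upper bound: secant lines and Grassmannians}\label{secbound}

\subsection{Koszul modules}

Let $\dim U=n\geq 3$. Let $\mathbf{G}$ be the Grassmannian of rank $2$ quotients of $U$, with universal quotient $Q$ and $\OO(1)=\det Q$. Elements of $\bigwedge^2U$ are sections of $\OO(1)$. Given $\omega_1,\ldots,\omega_m\in\bigwedge^2U$, consider the map
$$\delta_q:(S^qU)^{\oplus m}\longrightarrow\Omega_q:=\Ker\bigl\{U\otimes S^{q+1}U\to S^{q+2}U\bigr\},\qquad (G_j)\longmapsto\sum_jG_j\,\omega_j.$$
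Its cokernel is the degree $q$ part of the Koszul module of $\langle\omega_1,\ldots,\omega_m\rangle$. We use the following result.

\begin{theo}[\cite{AFPRW}]\label{thafprw}
If $\omega_1,\ldots,\omega_m$ have no common zero on $\mathbf{G}$, then $\delta_q$ is surjective for $q\geq n-3$.
\end{theo}

When $m=2n-3$, the source and target of $\delta_{n-3}$ have the same dimension. Multiplying a relation by a linear form gives a relation, so we deduce:

\begin{coro}\label{corinj}
If $m=2n-3$ and the $\omega_j$ have no common zero on $\mathbf{G}$, then $\delta_q$ is injective for $q\leq n-3$.
\end{coro}

Now let $U$ be as in Section \ref{subsecforms}, so $n=p+1$. The secant forms $h_x\wedge h_y$ vary in an irreducible family that spans $\bigwedge^2U$. A general one therefore contains no component of a given subvariety of $\mathbf{G}$. In particular, $2n-3$ general secant forms have no common zero.

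\subsection{A triangle of secants}

\begin{prop}\label{proptriangle}
Let $n=k+1$ and $d:=k-3$. For $2k$ general secant forms,
$$\dim\Ker(\delta_d)\leq\binom{2k-4}{k}.$$
\end{prop}

\begin{proof}
By semicontinuity we may specialize. Take three of the forms to be $h_a\wedge h_b$, $h_b\wedge h_c$ and $h_c\wedge h_a$, with $a,b,c$ distinct. They form a basis of $\bigwedge^2U_3$, where $U_3:=\langle h_a,h_b,h_c\rangle$.

Their zero locus $Y\subseteq\mathbf{G}$ is the locus where $U_3\otimes\OO\to Q$ drops rank. It has codimension $2$, hence dimension $2k-4$, and $\OO_Y$ has the Hilbert--Burch resolution
\begin{equation}\label{eqHB}
0\longrightarrow Q^{\vee}(-1)\longrightarrow\bigwedge^2U_3\otimes\OO(-1)\longrightarrow\OO.
\end{equation}
Let the other $2k-3$ secant forms be general, and let $K'$ be the vector space with these forms as a basis. They have no common zero on $Y$. So the tensor product of (\ref{eqHB}) with their Koszul complex is exact.

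We twist this product by $S^dQ(1)$ and use $S^dQ\otimes Q^{\vee}=S^{d+1}Q(-1)\oplus S^{d-1}Q$, with the convention $S^{-1}Q=0$. We obtain an exact complex with terms
\begin{align*}
\mathcal{C}_i={}&\Bigl(\bigwedge^iK'\oplus\bigwedge^{i-1}K'\otimes\bigwedge^2U_3\Bigr)\otimes S^dQ(1-i)\\
&\oplus\bigwedge^{i-2}K'\otimes\Bigl(S^{d+1}Q(1-i)\oplus S^{d-1}Q(2-i)\Bigr).
\end{align*}

By Bott's theorem, for $0\leq q\leq n-3=k-2$ the bundle $S^qQ(-t)$ has:
\begin{itemize}
\item only $H^0$ if $t\leq 0$;
\item no cohomology if $1\leq t\leq q+k$;
\item only $H^{2k-2}$ if $t=q+k+1$.
\end{itemize}
The first summand of $\mathcal{C}_i$ occurs for $i\leq 2k-2$, and the second for $i\leq 2k-1$. Therefore the only higher cohomology group that can be non-zero is $H^{2k-2}(\mathcal{C}_{2k-1})$, coming from $S^{d-1}Q(3-2k)$. In particular $H^j(\mathcal{C}_{j+2})=0$ for all $j\geq 1$. It follows that
$$H^0(\mathcal{C}_2)\longrightarrow H^0(\mathcal{C}_1)\longrightarrow H^0(\mathcal{C}_0)$$
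is exact. Here $H^0(\mathcal{C}_2)=S^{d-1}U$ and $H^0(\mathcal{C}_1)=(S^dU)^{\oplus 2k}$.

The natural map $\det Q\otimes S^dQ\to Q\otimes S^{d+1}Q$ is injective, so every element of $\Ker(\delta_d)$ maps to zero in $H^0(\mathcal{C}_0)$. Hence $\dim\Ker(\delta_d)\leq\dim S^{k-4}U=\binom{2k-4}{k}$.
\end{proof}

\subsection{Proof of Theorem \ref{thbound}}

Apply Lemma \ref{lelimit} with $R=\PP^1$, general points $x_j,y_j$, and $L_R=\OO_{\PP^1}(g-2)$. This choice is allowed for every $\ell$. By (\ref{eqrel}), a general $[C,\eta]\in\cR_{g,\ell}$ satisfies
\begin{equation}\label{eqcompare}
b_{g-3-p,2}=\dim Z_p(C,L)\leq\dim\Ker(\delta_q),\qquad n=p+1,\quad q=g-3-p,
\end{equation}
where $\delta_q$ is attached to $g$ general secant forms.

For $p=k$, Proposition \ref{proptriangle} gives the bound on $b(g,\ell)$.

For $k+1\leq p\leq g-3$ we have $g\leq 2n-3$ and $q\leq n-3$. We complete the list to $2n-3$ general secant forms. Corollary \ref{corinj} then shows that $\delta_q$ is injective. Thus $b_{i,2}=0$ for $i\leq k-4$.

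For $p=k-1$ we have $g\geq 2n-3$ and $q\geq n-3$, so $\delta_q$ is surjective by Theorem \ref{thafprw}. Its kernel has dimension
$$g\binom{g-3}{p}-(p+1)\binom{g-2}{p}+\binom{g-1}{p}=\chi_p.$$
By (\ref{eqcompare}) and Lemma \ref{ledual}, this forces $b_{k-1,1}=0$. Once the linear strand of a minimal resolution vanishes, it vanishes in all later steps. Hence $b_{i,1}=0$ for $i\geq k-1$. \hfill$\Box$

\section{Divisibility: cyclic covers and the Koszul divisor}\label{secdiv}

\subsection{Proof of Theorem \ref{thdiv} (i)}

We regard $\cR_{g,\ell}$ as the smooth stack of triples $(C,\eta,\phi)$, where $\phi:\eta^{\otimes\ell}\cong\OO_C$. The map defining $Z_k$ globalizes to a morphism of vector bundles on this stack. Its kernel is a coherent sheaf of rank $b:=b(g,\ell)$. Let $\mathcal{D}$ be the determinant line bundle of this sheaf.

An $\ell$-th root of unity $\epsilon$ acts on $\eta$, and so defines an automorphism of every object of the stack. It acts on $\bigwedge^kV\otimes H^0(K_C)$ by $\epsilon^k$. It therefore acts on $\mathcal{D}$ by $\epsilon^{kb}$.

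Put $e:=\gcd(\ell,g-1)$ and assume $e>1$. Consider triples $(C_0,\chi,\eta_0)$, where $C_0$ is a smooth curve of genus $1+(g-1)/e\geq 2$ and $\chi,\eta_0\in\Pic^0(C_0)$. We require $\chi$ and $\eta_0$ to have orders $e$ and $\ell$, and to generate subgroups with trivial intersection.

The bundle $\chi$ defines an \'etale cyclic cover $\pi:C\to C_0$ of genus $g$, with a distinguished generator $\sigma$ of its Galois group. The bundle $\eta:=\pi^*\eta_0$ has order $\ell$ and carries a natural lift of $\sigma$. This lift is an automorphism of finite order of a point of $\cR_{g,\ell}$. It acts on the fibre of $\mathcal{D}$ by a root of unity $w(C_0,\chi,\eta_0)$, which is locally constant in families of triples.

Replacing $\eta_0$ by $\eta_0\otimes\chi$ does not change $(C,\eta)$, but it multiplies the lift of $\sigma$ by a primitive $e$-th root of unity $\epsilon$. Thus
\begin{equation}\label{eqw}
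w(C_0,\chi,\eta_0\otimes\chi)=\epsilon^{kb}\,w(C_0,\chi,\eta_0).
\end{equation}
Choose a symplectic basis $\alpha_i,\beta_i$ of $\Pic^0(C_0)[\ell]$, and take $\chi=\frac{\ell}{e}\alpha_1$ and $\eta_0=\alpha_2$. Consider the transformation
$$\alpha_2\mapsto\alpha_2+\tfrac{\ell}{e}\alpha_1,\qquad\beta_1\mapsto\beta_1-\tfrac{\ell}{e}\beta_2,$$
fixing the other basis vectors. It is symplectic, so it is induced by a mapping class. It fixes $\chi$ and sends $\eta_0$ to $\eta_0\otimes\chi$. The two triples in (\ref{eqw}) therefore lie in one connected family, and $\epsilon^{kb}=1$. Since $e$ divides $2k-1$, it is prime to $k$. Hence $e$ divides $b$.

For the second claim, fix a general curve $C$. The value $b(g,\infty)$ is attained on a dense Zariski open subset of $\Pic^0(C)$. As $\ell\to\infty$, the proportion of $\ell$-torsion points lying in this subset tends to $1$. The number of points of exact order $\ell$ is
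\begin{equation}\label{eqcount}
\ell^{2g}\prod_{p\mid\ell,\ p\text{ prime}}(1-p^{-2g})>\frac{\ell^{2g}}{2}.
\end{equation}
So $b(g,\ell)=b(g,\infty)$ for all large $\ell$. We conclude by taking $\ell$ to be a large multiple of $g-1$. \hfill$\Box$

\subsection{The class of the Koszul divisor}

Set $J:=\Pic^0(C)$, with theta class $\theta$. Let $J^{\circ}$ be the complement of the surface $C-C$. For $\eta\in J^{\circ}$, the bundle $K_C\otimes\eta$ is non-special and globally generated.

\begin{lemm}\label{leclass}
Assume that $Z_k(C,K_C\otimes\eta)=0$ for some $\eta\in J^{\circ}$. Then there is an effective divisor $D$ on $J$, of class $2\binom{g-4}{k-1}\theta$, containing every $\eta\in J^{\circ}$ with $Z_k(C,K_C\otimes\eta)\neq 0$.
\end{lemm}

\begin{proof}
Choose a Poincar\'e bundle $\mathcal{P}$ normalized at a point of $C$. The complex $\mathbb{K}_k$ globalizes to a complex of vector bundles on $J^{\circ}$. By Lemma \ref{ledual} and the equality $\chi_k=0$, it is locally quasi-isomorphic to a square matrix with kernel $Z_k$. Let $D$ be the closure of the divisor of its determinant. The complement of $J^{\circ}$ has codimension at least $2$, so we may compute the class of $D$ on $J^{\circ}$.

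By Grothendieck--Riemann--Roch, the direct image of $B\otimes\mathcal{P}^{\otimes j}$ has first Chern class $-j^2\theta$, for any line bundle $B$ on $C$. With $h_j$ as in Lemma \ref{ledual}, we obtain
$$[D]=\sum_j(-1)^j\Bigl[\binom{g-2}{k-j-1}h_j+\binom{g-1}{k-j}j^2\Bigr]\theta.$$
The sum is the coefficient of $t^{k-1}$ in $(g-2)(1-t)(1+t)^{g-4}+(1+t)^{g-2}$. This equals
$$\binom{2k-2}{k-1}-2\binom{2k-4}{k-2}=2\binom{2k-4}{k-1}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thdiv} (ii)}

We have $b(g,\infty)\leq b(g,\ell_0)<g-1$, so $b(g,\infty)=0$ by (i). Suppose that $b(g,\ell)>0$, and let $C$ be general. By Lemma \ref{lelimit}, every point of exact order $\ell$ lies in $J^{\circ}$. All these points lie on the divisor $D$ of Lemma \ref{leclass}.

Put $m:=2\binom{g-4}{k-1}$. Multiplication by $\ell$ is \'etale on $J$, and the push-forward of $D$ under this map has class $m\ell^{2g-2}\theta$. By (\ref{eqcount}), this push-forward has multiplicity greater than $\ell^{2g}/2$ at the origin.

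On a principally polarized abelian variety of dimension $g$, an effective divisor of class $N\theta$ has multiplicity at most $gN$ at every point \cite[Proposition 3.5]{EL}. Therefore $\ell^2<2gm$. \hfill$\Box$

\section{Genus 8 and genus 10 in all levels}\label{seclow}

Theorem \ref{thbound} gives $b(6,\ell)=0$ and $b(8,\ell)\leq 1$. Combined with \cite[Theorem 1]{CFVV}, it gives $b(8,2)=1$. It remains to prove that $b(8,\ell)=0$ for $\ell\geq 3$, and that $b(10,\ell)=0$ for $\ell\geq 2$.

\subsection{A cyclic configuration of secants}

Let $k\geq 4$ and $N:=g-1=2k-1$, and let $\xi$ be a primitive $N$-th root of unity. Take $R$ nodal, with $x_j=\xi^j$ and $y_j=t\xi^j$ for $j=1,\ldots,N$, where $t\neq 1$ is close to $1$.

A line bundle of degree $N$ on $R$ has as its sections the polynomials in $\CC[z]_{\leq N}$ whose constant coefficient is $\mu$ times the coefficient of $z^N$, for some $\mu\in\CC^*$. The divisor $\sum_j(x_j+(\ell-1)y_j)$ is cut out by $(z^N-1)(z^N-t^N)^{\ell-1}$. So the hypothesis of Lemma \ref{lelimit} reads
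$$\mu^{\ell}=(-1)^{\ell}t^{N(\ell-1)}.$$

We use Section \ref{subsecforms} with $p=k$. Let $f_0,\ldots,f_{k-1}$ be the coefficients of a polynomial $P'$ of degree at most $k-1$. For a form $G$ on $U^{\vee}$, put $G^0:=G(wP')$ and $G^{\infty}:=G(P')$. Thus $e_a^0=f_{a-1}$ and $e_a^{\infty}=f_a$, with $f_{-1}=f_k=0$.

Compare the constant term in $z_1$ of (\ref{eqalt}) with the coefficient of $z_1^N$. The condition $\gamma_j\in\bigwedge^kV$ becomes $f_0F_j^0=\pm\mu f_{k-1}F_j^{\infty}$, with a sign depending only on $k$. For $j\geq 1$ this means
$$\xi^{2j}f_0G_j^0=\lambda f_{k-1}G_j^{\infty},\qquad\lambda:=\pm\mu/t.$$

Next, $h_x\wedge h_{tx}=\sum_{a<b}x^{a+b}(t^b-t^a)\,e_a\wedge e_b$. The first sum in (\ref{eqrel}) has no poles, so $F_0$ is divisible by $e_0e_k$. We take as new unknowns $F_0/((t-1)e_0e_k)$ and the sums $H_s:=\sum_j\xi^{js}G_j\in S^{k-2}U$, for $s=1,\ldots,N$. After division by $t-1$, the equations have a limit as $t\to 1$, namely
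\begin{gather}
\sum_{s=1}^NH_s\,\omega_s+H_0\cdot e_0\wedge e_k=0,\qquad\omega_s:=\sum_{a<b,\ a+b=s}(b-a)\,e_a\wedge e_b,\label{eqsys1}\\
f_0H_{s+2}^0=\lambda f_{k-1}H_s^{\infty}\qquad(s=1,\ldots,N).\label{eqsys2}
\end{gather}
Here $H_{N+1}:=H_1$ and $H_{N+2}:=H_2$, while $H_0\in S^{k-2}U$ is a separate unknown.

The $\ell$ admissible values of $\lambda$ tend to $\ell$ distinct roots of unity. By semicontinuity, $b(g,\ell)=0$ as soon as the system (\ref{eqsys1}), (\ref{eqsys2}) has only the zero solution for one of these limits. If $\ell\geq 3$, one of the limits is different from $\pm 1$.

\begin{lemm}\label{lereduce}
Given a solution of {\rm(\ref{eqsys1}), (\ref{eqsys2})}, put $\Gamma_s:=H_s/(e_0e_k)$. Then $\Gamma_3,\ldots,\Gamma_{N-2}$ are polynomials of degree $k-4$, and $e_0\Gamma_1$, $e_0\Gamma_2$, $e_k\Gamma_{N-1}$, $e_k\Gamma_N$ are polynomials. They satisfy
\begin{gather}
\sum_{a=0}^k(i-a)\,e_a\Gamma_{i+a}=0\qquad(1\leq i\leq k-1),\label{eqrows}\\
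(e_0\Gamma_1)^0=\lambda\,(e_k\Gamma_{N-1})^{\infty},\qquad(e_0\Gamma_2)^0=\lambda\,(e_k\Gamma_N)^{\infty}.\label{eqglue}
\end{gather}
\end{lemm}

\begin{proof}
By (\ref{eqsys2}) we can write $H_s^{\infty}=f_0\sigma_s$ and $H_{s+2}^0=\lambda f_{k-1}\sigma_s$, with $\sigma_s$ of degree $k-3$. Pulling (\ref{eqsys1}) back to the hyperplane $e_k=0$ gives
$$\sum_{s=1}^{2k-3}\sigma_s\,\omega_s'=0,$$
where $\omega_s'$ is given by the formula for $\omega_s$ in the variables $f_0,\ldots,f_{k-1}$.

The values of the $\omega'_s$ on a pair of polynomials are the coefficients of their Wronskian. So these $2k-3$ forms have no common zero on the Grassmannian. Corollary \ref{corinj}, with $n=k$, gives $\sigma_s=0$ for $s\leq N-2$. Hence $e_k$ divides $H_s$ for $s\leq N-2$, and $e_0$ divides $H_s$ for $s\geq 3$.

Equation (\ref{eqrows}) is the coefficient of $de_i$ in (\ref{eqsys1}). Equation (\ref{eqglue}) is (\ref{eqsys2}) for $s=N-1$ and $s=N$.
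\end{proof}

If all the $\Gamma_s$ vanish, then so does $H_0$. It is therefore enough to solve (\ref{eqrows}) and (\ref{eqglue}).

\subsection{Genus 8}

Here $k=4$, and $(\Gamma_3,\Gamma_4,\Gamma_5)=(u,v,w)$ are constants. The equations (\ref{eqrows}) for $i=1$ and $i=3$ give
$$e_0\Gamma_1=ue_2+2ve_3+3we_4,\qquad e_4\Gamma_7=3ue_0+2ve_1+we_2.$$
By (\ref{eqglue}) there are constants $\alpha,\alpha'$ with
$$e_0\Gamma_2=\alpha e_0+\lambda(3ue_1+2ve_2+we_3),\qquad e_4\Gamma_6=\lambda^{-1}(ue_1+2ve_2+3we_3)+\alpha'e_4.$$
The equation for $i=2$ is $2e_0\Gamma_2+ue_1-we_3-2e_4\Gamma_6=0$. It gives $\alpha=\alpha'=0$ and
$$(2\lambda-1)(3\lambda+2)\,u=0,\qquad(\lambda^2-1)\,v=0,\qquad(\lambda-2)(2\lambda+3)\,w=0.$$
So there is no non-zero solution when $\lambda$ is a root of unity other than $\pm 1$. This proves that $b(8,\ell)=0$ for $\ell\geq 3$. The middle factor shows how level $2$ is singled out.

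\subsection{Genus 10}

Here $k=5$, and $\Gamma_3,\ldots,\Gamma_7$ are linear forms. The equations (\ref{eqrows}) determine the other $\Gamma_s$:
\begin{align*}
A_1:=e_0\Gamma_1&=e_2\Gamma_3+2e_3\Gamma_4+3e_4\Gamma_5+4e_5\Gamma_6,\\
A_2:=2e_0\Gamma_2&=-e_1\Gamma_3+e_3\Gamma_5+2e_4\Gamma_6+3e_5\Gamma_7,\\
A_3:=2e_5\Gamma_8&=3e_0\Gamma_3+2e_1\Gamma_4+e_2\Gamma_5-e_4\Gamma_7,\\
A_4:=e_5\Gamma_9&=4e_0\Gamma_4+3e_1\Gamma_5+2e_2\Gamma_6+e_3\Gamma_7.
\end{align*}
With $\zeta:=\lambda^{-1}$, the conditions (\ref{eqglue}) become
$$A_3^{\infty}=2\zeta A_1^0,\qquad 2A_4^{\infty}=\zeta A_2^0.$$

This system splits according to a weight $\nu\in\{3,\ldots,12\}$. In weight $\nu$ one has $\Gamma_s=c_se_{\nu-s}$, where $c_s=0$ unless $0\leq\nu-s\leq 5$. The substitution $e_a\mapsto e_{5-a}$, $\Gamma_s\mapsto\Gamma_{10-s}$, $\zeta\mapsto\zeta^{-1}$ exchanges the weights $\nu$ and $15-\nu$. So we need only consider $\nu\leq 7$.

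Comparing coefficients gives the equations below. The last column is the condition for a non-zero solution, obtained by successive substitution.
$$
\begin{array}{c|l|l}
\nu&\text{equations}&\text{condition}\\ \hline
3&c_3=0&\text{no solution}\\[3pt]
4&3c_3+2c_4=2\zeta c_3,\quad 8c_4=-\zeta c_3&3\zeta-4=0\\[3pt]
5&c_4=\zeta c_3,\quad 3c_3+c_5=4\zeta c_4,&8\zeta^2+3\zeta-6=0\\
&8c_4+6c_5=-\zeta c_3&\\[3pt]
6&c_5=0,\quad c_3=2\zeta c_5,\quad 2c_4+c_5=2\zeta(c_3+2c_4),&2\zeta-1=0\\
&8c_4+4c_6=\zeta(c_5-c_3)&\\[3pt]
7&c_5=4\zeta c_4,\quad c_4=\zeta(c_3+3c_5),\quad 6c_5+4c_6=\zeta c_5,&6\zeta^4-32\zeta^3+24\zeta^2-3\zeta-2=0\\
&3c_3-c_7=8\zeta c_6,\quad 8c_4+2c_7=\zeta(2c_6-c_3)&
\end{array}
$$
Modulo $2$, each polynomial in the last column is congruent to $1$ or to $\zeta$. A root of unity is a unit in the ring of algebraic integers, so it is a zero of none of them. Hence $b(10,\ell)=0$ for all $\ell\geq 2$, and Theorem \ref{thlow} is proved. \hfill$\Box$

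\section{Miscellany}

The right-hand side of (\ref{eqcompare}) does not involve $\ell$. This gives a criterion that treats all levels at once. Let $\dim U=k+1$, and suppose that $2k$ general secant forms $h_x\wedge h_y$ of the rational normal curve satisfy no relation with coefficients in $S^{k-3}U$. Then the Prym--Green Conjecture holds in genus $2k$ in every level.

By \cite{CFVV} and \cite{T}, such a relation does exist for $k=4$ and $k=8$.

\begin{question}
For $2k$ general secant forms, is the kernel of $\delta_{k-3}$ zero whenever $k$ is not a power of $2$, and at most one-dimensional otherwise?
\end{question}

A positive answer would prove the conjecture in every level for all even genera that are not powers of $2$. By Theorem \ref{thdiv}, it would also prove it in the remaining genera for general $\eta$ and for all high levels.

\end{document}
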